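# A short proof that K₈(4,2) = 23

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florath recently proved that the smallest code of length 4 and covering radius 2 over an alphabet of eight symbols has 23 words. His proof depends on two machine-checked SAT refutations. We give a self-contained counting proof, about one page long, that uses no computation. The same method also gives K₇(4,2) = 19.

## 1. Introduction

Let Q be an alphabet of size q. Call C ⊆ Q⁴ a *cover* if every word of Q⁴ agrees with some codeword of C in at least two positions. Equivalently, C has covering radius at most 2. The least size of a cover is denoted by K_q(4,2); see [1] for background.

**Theorem 1** (Florath [2]). *K₈(4,2) = 23.*

**Previous work.** Rodemich's bound K_q(4,2) ≥ q²/3 [6] gives K₈(4,2) ≥ 22. A standard block construction gives K₈(4,2) ≤ 23; see Kéri and Östergård [4]. Marosi [5] reports that local search, SAT solving and integer programming did not decide between the two values.

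The only previous proof of Theorem 1 that I know is Florath's, which is formalized in Lean. Its lower bound has four stages.

1. A volume bound and the auxiliary bound K₇(3,1) ≥ 22 show that each symbol occurs at least twice in each position.
2. Counting excludes covers with at most 21 words and determines the symbol frequencies of a 22-word cover.
3. Refutations of two SAT instances, with 10,880 and 10,944 clauses, force a common 3+3+2 block structure on the six two-coordinate projections.
4. This block structure is shown to be impossible with 22 words.

**What is new.** We prove Theorem 1 by hand from one short counting lemma. The proof needs no auxiliary covering number, no separate case for 21 words, and no classification of the projections. The main observation is that the symbols occurring exactly twice appear in codewords only with each other, and they already give a contradiction. The structure of the rest of the code never has to be determined.

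The complete proof is in Sections 2 and 3. Section 4, which is not needed for Theorem 1, applies the method to q = 7. In that case Rodemich's bound and the block construction give 17 ≤ K₇(4,2) ≤ 19, and I know of no earlier determination of the exact value.

**Theorem 2.** *K₇(4,2) = 19.*

**Credit for ideas.** The construction in Section 2 is the standard one. The graph in Section 3 is the multipartite complement of Florath's missing-pair graph. The lemma isolates a greedy count that he also uses, in the spirit of the proof of Rodemich's bound in [3]. The final obstruction, here as in [2], amounts to the nonexistence of two orthogonal Latin squares of order 2. No result from these sources is assumed below.

## 2. The upper bound

Consider the codes

T = {(u, v, u+v, u+2v) : u, v ∈ ℤ/3ℤ} and B = {0000, 0111, 1011, 1101, 1110}.

In any two positions, T contains all nine ternary pairs, because any two of its four linear forms are independent. In any two positions, B contains all four binary pairs.

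Split the eight symbols into blocks of sizes 3, 3 and 2. Take a copy of T on each of the first two blocks and a copy of B on the third. Any word of length four has two entries in the same block, and it agrees in those two positions with a codeword on that block. Hence

K₈(4,2) ≤ 9 + 9 + 5 = 23.

## 3. The lower bound

Let C ⊆ Q⁴ be a cover. Take four disjoint copies V₁, V₂, V₃, V₄ of Q, one for each position. Call them *parts* and call their elements *vertices*. A word is then a set of four vertices, one from each part.

Two vertices in different parts are *adjacent* if some codeword contains both, and *nonadjacent* otherwise. We use these terms only for vertices in different parts. The covering condition says that **every word contains two adjacent vertices**.

The *weight* w(v) of a vertex v is the number of codewords containing it. The weights in each part sum to |C|, and v has at most w(v) neighbours in each other part.

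**Lemma.** *Let a and b be nonadjacent, and put t = q − w(a) − w(b). Each of the other two parts contains at least t vertices adjacent to neither a nor b, and every such vertex has weight at least t.*

*Proof.* In either part, at most w(a) + w(b) vertices are adjacent to a or b, which leaves at least t. Let c be one of those left. For each vertex d of the fourth part, the word {a, b, c, d} contains two adjacent vertices, so d is adjacent to a, b or c. Hence q ≤ w(a) + w(b) + w(c). ∎

Now let q = 8 and suppose that |C| ≤ 22, so that each part has total weight at most 22. Call a vertex *light* if it has weight 2.

**Step 1. Every vertex has weight at least 2.**

Nonadjacent vertices a, b satisfy w(a) + w(b) ≥ 4. Otherwise t ≥ 5, and the Lemma gives a part of total weight at least 25.

Suppose that w(a) ≤ 1, say with a ∈ V₁. In each other part, a has at least seven non-neighbours, and each of them has weight at least 3. Since 7·4 > 22, some non-neighbour b ∈ V₂ has weight exactly 3. By the Lemma applied to a and b, at least four of the non-neighbours of a in V₃ have weight at least 4. So V₃ has total weight at least 4·4 + 3·3 = 25, a contradiction.

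**Step 2. Each part has at least two light vertices, and any two light vertices in different parts are adjacent.**

By Step 1, a part with at most one light vertex would have total weight at least 2 + 7·3 = 23. If two light vertices were nonadjacent, the Lemma with t = 4 and Step 1 would give a part of total weight at least 4·4 + 4·2 = 24.

**Step 3. The contradiction.**

Let v be a light vertex and V a part not containing v. By Step 2, v is adjacent to all the light vertices of V, and there are at least two of them. But v lies in only two codewords. So V has exactly two light vertices, and the two codewords through v contain one each. As v and V were arbitrary:

- (i) every part has exactly two light vertices;
- (ii) a codeword containing a light vertex consists entirely of light vertices;
- (iii) the two codewords through a light vertex have no other vertex in common.

Take a codeword x containing a light vertex. By (ii), all four vertices of x are light, so each lies in a second codeword. By (iii), each of these second codewords meets x in just one vertex, so they are distinct. Together with x they make **five** codewords, and by (ii) each of the five contains a light vertex of V₁. But by (i), the light vertices of V₁ lie in only **four** codewords.

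This contradiction shows that |C| ≥ 23, and Theorem 1 is proved. ∎

## 4. A further application: K₇(4,2) = 19

The construction of Section 2, with blocks of sizes 3, 2 and 2, gives K₇(4,2) ≤ 9 + 5 + 5 = 19. For the lower bound, let q = 7 and suppose that C is a cover with |C| ≤ 18. We keep the terminology of Section 3.

**Step A. Every vertex has weight at least 2, and each part has at least three light vertices.**

By the Lemma, nonadjacent vertices a, b satisfy w(a) + w(b) ≥ 3, since 5·5 > 18. So no vertex has weight 0, as another part would then have total weight at least 7·3 = 21. The Lemma now also excludes w(a) + w(b) = 3, since 4·4 + 3·1 = 19.

A vertex of weight 1 would therefore have six non-neighbours of weight at least 3 in another part. That part would have total weight at least 6·3 + 1 = 19. So all weights are at least 2.

Finally, a part with at most two light vertices would have total weight at least 2·2 + 5·3 = 19.

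**Step B. Let a, b be nonadjacent light vertices, and let V be one of the other two parts. Then a has exactly two neighbours in V, and each light vertex of V is adjacent to exactly one of a and b.**

Here t = 3. By the Lemma, the fourth part has three vertices adjacent to neither a nor b, each of weight at least 3. One of them, c, has weight exactly 3, since 3·4 + 4·2 > 18.

Each of the seven vertices of V is adjacent to a, b or c, and these have at most 2, 2 and 3 neighbours in V. So their neighbourhoods in V are disjoint and have exactly these sizes. By the Lemma, a vertex of V adjacent to neither a nor b is not light. This proves Step B.

By Step A, every light vertex has a light non-neighbour in each other part. Step B therefore has two consequences.

- (α) A light vertex has exactly two neighbours in each other part. Hence the two codewords through it have no other vertex in common.
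- (β) Among three light vertices in three different parts, the number of adjacent pairs is 1 or 3.

**Step C. The light vertices can be coloured red and blue so that two of them in different parts are adjacent exactly when they have the same colour.**

A light vertex u ∈ V₁ defines a colouring χ_u of the light vertices outside V₁: its neighbours are red and the others are blue. By (β), χ_u has the required property outside V₁.

Consequently, if two of these colourings agree at one vertex, they agree at all light vertices of the other two parts outside V₁, and hence everywhere. So any two of them are equal or opposite. Fix one of them, χ. Colour each light u ∈ V₁ red if χ_u = χ, and blue otherwise. This extends χ as required.

**Step D. The contradiction.**

Each part contains both colours. Indeed, suppose that all light vertices of one part were red, say. No light vertex has three neighbours in a part, so all light vertices of the other three parts would be blue. But each of those would then have at least three neighbours in some part.

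Each part has two light vertices of the same colour. By the pigeonhole principle and symmetry, we may assume that there are distinct red vertices a, a′ ∈ V₁ and distinct red vertices b, b′ ∈ V₂. A red vertex outside V₁ is adjacent to both a and a′, so each of its two codewords contains a or a′. Likewise, each codeword through a red vertex outside V₂ contains b or b′.

Choose red vertices c ∈ V₃ and d ∈ V₄. They are adjacent, so some codeword x contains both. Then x contains one of a, a′ and one of b, b′, so its four vertices are red. Each of them lies in a second codeword, and these four codewords are distinct by (α). Together with x they make five codewords, each containing a or a′. But w(a) + w(a′) = 4. This contradiction proves Theorem 2. ∎
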